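\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LAut}{LAut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Local Automorphisms]{Local automorphisms of algebras of bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite-dimensional Banach space and $\B(X)$ its algebra of bounded operators. By a theorem of Larson and Sourour, surjective local automorphisms of $\B(X)$ are automorphisms. We will show that surjectivity is automatic for all separable spaces, for their duals, and for Hilbert spaces of every dimension. For spaces with an unconditional basis the answer is tied to large cardinals: it is positive below the first measurable cardinal, while a strongly compact cardinal yields a counterexample. For general spaces it is negative in ZFC. There is a space $X$ of density $\aleph_1$ with a local automorphism of $\B(X)$ that is neither surjective, nor continuous, nor a Jordan homomorphism.
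\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal A$ be an algebra over $\K=\mathbb R$ or $\mathbb C$. A \emph{local automorphism} of $\mathcal A$ is a linear map $\eta:\mathcal A\to\mathcal A$ that agrees at each single element with some algebra automorphism. Neither continuity nor surjectivity is required. We write $\LAut(\mathcal A)$ for the set of these maps and $\Aut(\mathcal A)$ for the automorphism group.

The subject began with the algebra $\B(X)$ of bounded operators on an infinite-dimensional Banach space $X$, and with the question, going back to Larson \cite{L}, whether $\LAut(\B(X))=\Aut(\B(X))$. In 1990, Larson and Sourour \cite{LS} showed that the \emph{surjective} local automorphisms of $\B(X)$ are automorphisms, see also \cite{BS1}. In 1995, Bre\v sar and \v Semrl \cite{BS2} removed the surjectivity hypothesis for the separable Hilbert space. In 2006, Fo\v sner \cite{F} did so for the Hilbert spaces called almost separable. There is a parallel theory of $2$-local automorphisms, in which linearity is traded for interpolation at pairs. It was developed by \v Semrl \cite{S} for the separable Hilbert space and by Moln\'ar \cite{Mol} for spaces with a Schauder basis. For recent work on separable $C^*$-algebras, see \cite{TX}.

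Our goal is to decide whether surjectivity can be dropped from the theorem of Larson and Sourour. The first main result says that it can for all separable spaces, and for many others.

\begin{mtheorem}\label{thm:main1}
Let $X$ be an infinite-dimensional real or complex Banach space. Then $\LAut(\B(X))=\Aut(\B(X))$ in each of the following cases.
\begin{itemize}
\item[(a)] Countably many bounded functionals separate the points of $X$. This includes all separable spaces and all duals of separable spaces.
\item[(b)] $X$ is a Hilbert space of any dimension, or $X$ is $c_0(\Gamma)$, $\ell_p(\Gamma)$ or $L_p(\nu)$, where $\Gamma$ is any set, $\nu$ is any $\sigma$-finite measure, and $1\le p<\infty$.
\end{itemize}
\end{mtheorem}

The theorem of Larson and Sourour is sometimes quoted without surjectivity for all $X$, for instance in the introduction of \cite{CDH}. In that form it fails at the first uncountable density. No axioms beyond ZFC are needed for this.

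\begin{mtheorem}\label{thm:main2}
There exist a Banach space $X$ of density $\aleph_1$ and some $\eta\in\LAut(\B(X))$ such that $\eta$ is {\bf not} surjective, {\bf not} continuous, and $\eta(T^2)\ne\eta(T)^2$ for some $T\in\B(X)$.
\end{mtheorem}

Our starting point was the work of Courtemanche, Dugas and Herden \cite{CDH} on finitary incidence algebras. They showed in particular that the cartesian product $\K^\Gamma$ has a local automorphism which is not an automorphism if and only if $|\Gamma|\ge\mu_0$. Here $\mu_0$ is the least measurable cardinal, with $\mu_0=\infty$ if there is none. Large cardinals play no part in the two theorems above. They do appear for spaces with an unconditional basis.

\begin{mtheorem}\label{thm:main3}\mbox{}
\begin{itemize}
\item[(a)] If $X$ has an unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$ with $\aleph_0\le|\Gamma|<\mu_0$, then $\LAut(\B(X))=\Aut(\B(X))$.
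\item[(b)] If $\kappa$ is a strongly compact cardinal, then there is a Banach space $X$ with an unconditional basis of cardinality $\kappa^+$ such that $\B(X)$ has a non-surjective local automorphism.
\end{itemize}
\end{mtheorem}

Since there are no measurable cardinals under $V=L$, we obtain an independence result.

\begin{corollary}
If the existence of a strongly compact cardinal is consistent, then {\rm ZFC} does not decide whether $\LAut(\B(X))=\Aut(\B(X))$ holds for all infinite-dimensional spaces $X$ with an unconditional basis.
\end{corollary}

We do not determine the exact large cardinal strength of a counterexample.

The difficulty in the positive results is that $\eta$ may be discontinuous, and that $\B(X)$ need not be spanned by idempotents. Thus $\eta$ is not known at the outset to respect limits or products. The following interpolation theorem, valid for every $X$, will serve as a substitute.

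\begin{itemize}
\item[] {\bf Theorem \ref{thm:key}(a).}
\emph{On any sequence of pairwise orthogonal idempotents, a local automorphism of $\B(X)$ agrees with a single automorphism.}
\end{itemize}

It allows us to reduce the problem to the surjectivity of one operator.

\begin{itemize}
\item[] {\bf Theorem \ref{thm:structure}.}
\emph{Every $\eta\in\LAut(\B(X))$ is given on rank one operators by $\eta(x\otimes f)=Ax\otimes Cf$, where $A$ is an isomorphic embedding of $X$ into itself. Moreover, $\eta$ is an automorphism if and only if $A$ is onto.}
\end{itemize}

Section \ref{sec:prelim} collects the tools we quote. Section \ref{sec:idem} proves the interpolation theorem, and Section \ref{sec:positive} derives Theorems \ref{thm:main1} and \ref{thm:main3}(a). The counterexamples are built in Section \ref{sec:negative}, which does not depend on Sections \ref{sec:idem} and \ref{sec:positive}.

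\section{Operators and colorings}\label{sec:prelim}

Two operators $T\in\B(X)$ and $T'\in\B(X')$ are \emph{similar} if $T'=UTU^{-1}$ for some isomorphism $U:X\to X'$ of Banach spaces.

\begin{theorem}[Eidelheit, \cite{E}]
Every algebra automorphism of $\B(X)$ has the form $T\mapsto UTU^{-1}$ with $U\in\B(X)$ invertible.
\end{theorem}

Hence a linear map $\eta:\B(X)\to\B(X)$ is a local automorphism precisely when $\eta(T)$ is similar to $T$ for all $T$. Such a map is injective and fixes $I$. It preserves idempotents, spectra, ranks, and traces of finite rank operators.

For $x\in X$ and $f\in X^*$, the operator $x\otimes f$ sends $y$ to $f(y)x$. Operators $T,T'$ are \emph{orthogonal} if $TT'=T'T=0$. If $\K=\mathbb R$, then spectra, resolvents and Riesz projections are taken on the complexification.

The remainder of this section is needed only in Section \ref{sec:negative}. Our reference for set theory is \cite{Jech}. For finite sets of ordinals, $a<b$ means $\max a<\min b$, and $a(0),a(1),\dots$ is the increasing enumeration of $a$. We quote special cases of two theorems of ZFC.

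\begin{theorem}[{Moore, \cite[Theorem 5.3]{Moo}}]\label{thm:moore}
There is a map $o:[\omega_1]^2\to\omega$ with the following property. For every uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$ and every $h:k\to\{0,1\}$, the family has members $a<b$ with $o\{a(l),b(l)\}=h(l)$ for all $l<k$.
\end{theorem}

\begin{theorem}[Rinot, \cite{R}]\label{thm:rinot}
Let $\lambda>\aleph_1$ be a regular cardinal with a non-reflecting stationary set of limit ordinals. Then there is a map $d:[\lambda]^2\to\lambda$ with the following property. For every family of $\lambda$ pairwise disjoint finite subsets of $\lambda$ and every $\tau<\lambda$, the family has members $a<b$ with $d\{\alpha,\beta\}=\tau$ for all $\alpha\in a$, $\beta\in b$.
\end{theorem}

Theorem \ref{thm:rinot} applies to $\lambda=\kappa^+$ for regular uncountable $\kappa$, as the ordinals of cofinality $\kappa$ form a non-reflecting stationary set.

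Given $c:[\lambda]^2\to\omega$, a subset of $\lambda$ is \emph{$i$-homogeneous} if $c$ takes the value $i$ on all its two-element subsets.

\begin{lemma}\label{lem:color}
Let $\kappa$ be an infinite regular cardinal and $\lambda=\kappa^+$. There is a map $c:[\lambda]^2\to\omega$ with the following property. Whenever $\alpha_\xi,\beta_\xi$ $(\xi<\lambda)$ are pairwise distinct elements of $\lambda$ and $i,j\in\omega$, there are $\xi_0<\xi_1<\dots$ such that $\{\alpha_{\xi_n}:n\in\omega\}$ is $i$-homogeneous and $\{\beta_{\xi_n}:n\in\omega\}$ is $j$-homogeneous.
\end{lemma}

\begin{proof}
By the Erd\H os--Dushnik--Miller relation $\lambda\to(\lambda,\omega)^2$, cf. \cite[Chapter 9]{Jech}, it suffices that every such family admits $\xi\ne\zeta$ with $c\{\alpha_\xi,\alpha_\zeta\}=i$ and $c\{\beta_\xi,\beta_\zeta\}=j$.

{\bf Case 1:} $\kappa=\aleph_0$.\\
Let $c\{\alpha,\beta\}$ be the least $n$ with $o\{\omega\cdot\alpha+n,\omega\cdot\beta+n\}=1$, or $0$ if there is none. Passing to a subfamily, assume that $\alpha_\xi$ and $\beta_\xi$ lie in the same order for all $\xi$. Apply Theorem \ref{thm:moore} to the sets
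\[
\{\omega\cdot\alpha_\xi+n:n\le i\}\cup\{\omega\cdot\beta_\xi+n:n\le j\},
\]
with $h=1$ exactly at the positions of $\omega\cdot\alpha_\xi+i$ and $\omega\cdot\beta_\xi+j$.

{\bf Case 2:} $\kappa>\aleph_0$.\\
Choose distinct functions $r_\alpha:\kappa\to\{0,1\}$ for $\alpha<\lambda$. Composing $d$ with a surjection, we may take its set of values to be $\kappa\times\omega\times\omega$. For $\alpha<\beta$ with $d\{\alpha,\beta\}=(\gamma,i_0,i_1)$, put $c\{\alpha,\beta\}=i_{r_\alpha(\gamma)}$. There are $\gamma<\kappa$ and $l\in\{0,1\}$ with $r_{\alpha_\xi}(\gamma)=l$ and $r_{\beta_\xi}(\gamma)=1-l$ for $\lambda$ many $\xi$. Apply Theorem \ref{thm:rinot} to the corresponding sets $\{\alpha_\xi,\beta_\xi\}$ and the value $(\gamma,i_0,i_1)$ with $i_l=i$ and $i_{1-l}=j$.
\end{proof}

In particular, every unbounded subset of $\lambda$ contains, for each $i$, an infinite increasing $i$-homogeneous sequence.

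\section{Local automorphisms and sequences of idempotents}\label{sec:idem}

\begin{notation}
Throughout Sections \ref{sec:idem} and \ref{sec:positive}, $X$ is an infinite-dimensional Banach space and $\eta\in\LAut(\B(X))$.
\end{notation}

Suppose that $T$ is orthogonal to an idempotent $P$. We would like $\eta(T)$ to be orthogonal to $\eta(P)$. Testing $\eta$ on $T+tP$ for large $t$ gives a first approximation.

\begin{lemma}\label{lem:corner}
Let $T$ be orthogonal to the idempotent $P$. Put $S=\eta(T)$, $Q=\eta(P)$ and $R(z)=(z-S)^{-1}$. Then
\begin{align}\label{eq:corner}
zQR(z)Q=Q
\end{align}
on the unbounded component of the resolvent set of $S$. In particular, $QSQ=0$.
\end{lemma}

\begin{proof}
For large real $t$, the Riesz projection of $P+T/t$ for the circle $|z-1|=1/2$ is $P$, and $P+T/t$ is the identity on its range. Let $G_t$ be the corresponding Riesz projection of the similar operator $Q+S/t$. Then $(Q+S/t)G_t=G_t$, that is, $G_t=tR(t)QG_t$. Hence
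\[
QG_tQ=\bigl(tQR(t)Q\bigr)(QG_tQ).
\]
As $t\to\infty$ we have $G_t\to Q$ in norm, so $QG_tQ$ is eventually invertible on the range of $Q$. This proves \eqref{eq:corner} for large real $z$, and the identity theorem extends it. The expansion of $R(z)$ at infinity gives $QSQ=0$.
\end{proof}

For full orthogonality we will take $t$ to be an eigenvalue of $T$. This works for the following class of operators.

\begin{definition}\label{def:diag}
We call $T\in\B(X)$ \emph{diagonal} if its spectrum is real and the following holds.
\begin{itemize}
\item[(a)] For every real $r\ne0$ we have $\|(r+is-T)^{-1}\|=O(1/s)$ as $s\downarrow0$.
\item[(b)] $TX$ lies in the closed span of the spaces $\Ker(T-r)$, $r\ne0$.
\item[(c)] If $g(x)=0$ for all $g\in\Ker(T^*-r)$ and all $r\ne0$, then $Tx=0$.
\end{itemize}
\end{definition}

This notion is invariant under similarity. We need two kinds of examples.

\begin{example}\label{ex:diag}\mbox{}
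\begin{itemize}
\item[(1)] Let $P_n$ be pairwise orthogonal idempotents, and let $r_n\in\mathbb R$ satisfy $\sum|r_n|\|P_n\|<\infty$. Then $T=\sum r_nP_n$ is diagonal. Indeed, for $z$ different from $0$ and from all $r_n$,
\begin{align}\label{eq:resolvent}
(z-T)^{-1}=\frac1z I+\sum_n\frac{r_n}{z(z-r_n)}P_n,
\end{align}
which gives (a). The eigenvectors $P_nx$ and eigenfunctionals $f\circ P_n$ give (b) and (c).
\item[(2)] Let $(e_\gamma)_{\gamma\in\Gamma}$ be an unconditional basis of $X$. Every bounded function $h$ on $\Gamma$ defines an operator $D_he_\gamma=h(\gamma)e_\gamma$, whose norm is at most a fixed multiple of $\sup|h|$. If $h$ is real, then $D_h$ is diagonal, as $(z-D_h)^{-1}=D_{1/(z-h)}$ for non-real $z$.
\end{itemize}
\end{example}

\begin{lemma}\label{lem:orth}
If a diagonal operator $T$ is orthogonal to an idempotent $P$, then $\eta(T)$ is orthogonal to $\eta(P)$.
\end{lemma}

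\begin{proof}
Keep the notation of Lemma \ref{lem:corner}. Fix a real $r\ne0$, and let $z=r+is$ with $s\downarrow0$. The operator
\[
(z-T-rP)^{-1}=\frac{1}{is}P+(I-P)(z-T)^{-1}
\]
has norm $O(1/s)$. Since $S+rQ$ is similar to $T+rP$, the same is true of $(z-S-rQ)^{-1}$. The spectrum of $S$ is real, so \eqref{eq:corner} applies and yields
\[
QR(z)(z-S-rQ)=Q-\frac rzQ=\frac{is}{z}Q.
\]
Therefore $QR(z)=\frac{is}{z}Q(z-S-rQ)^{-1}$ stays bounded as $s\downarrow0$. By symmetry, so does $R(z)Q$.

If $Sv=rv$, then $QR(z)v=Qv/(is)$, which forces $Qv=0$. Likewise $S^*g=rg$ forces $g\circ Q=0$. Now $S$ is diagonal, so $QS=0$ by Definition \ref{def:diag}(b), and $SQ=0$ by Definition \ref{def:diag}(c).
\end{proof}

In particular, $\eta$ preserves orthogonality of idempotents. If $P,P'$ are commuting idempotents, then $PP'$, $P-PP'$ and $P'-PP'$ are pairwise orthogonal, and hence
\begin{align}\label{eq:commute}
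\eta(PP')=\eta(P)\eta(P').
\end{align}

We come to the main result of this section. The use of one test operator with distinct eigenvalues is familiar from \cite{S}. The point here is that Lemma \ref{lem:orth} identifies the spectral projections of its image.

\begin{theorem}\label{thm:key}
Let $(P_n)$ be a finite or infinite sequence of pairwise orthogonal idempotents in $\B(X)$.
\begin{itemize}
\item[(a)] There is an invertible $U\in\B(X)$ with $\eta(P_n)=UP_nU^{-1}$ for all $n$.
\item[(b)] If the $r_n$ are distinct positive numbers with $\sum r_n\|P_n\|<\infty$, then $\eta(\sum r_nP_n)=\sum r_n\eta(P_n)$, and this series converges absolutely.
\end{itemize}
\end{theorem}

\begin{proof}
We may discard the $P_n$ which are zero. Take any $r_n$ as in (b), let $T=\sum r_nP_n$, and choose $U$ with $\eta(T)=UTU^{-1}$. Fix $n$ and put $T_n=T-r_nP_n$. This operator is diagonal and orthogonal to $P_n$. By \eqref{eq:resolvent}, $r_n$ is not in its spectrum. Thus, by Lemma \ref{lem:orth}, the summands in
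\[
\eta(T)=\eta(T_n)+r_n\eta(P_n)
\]
are orthogonal, and $r_n$ is not in the spectrum of the first one. So the Riesz projection of $\eta(T)$ at $r_n$ is $\eta(P_n)$. The Riesz projection of $T$ at $r_n$ is $P_n$, whence $\eta(P_n)=UP_nU^{-1}$. Both claims follow.
\end{proof}

\section{Local automorphisms of $\B(X)$}\label{sec:positive}

We first extract from $\eta$ an embedding $A:X\to X$, which is the only candidate for implementing $\eta$. We then study the action of idempotents on $X/AX$, and show in the relevant cases that this quotient vanishes.

\subsection{Step 1: Extracting the embedding $A$}\mbox{}\medskip

\begin{theorem}\label{thm:structure}
There are $A\in\B(X)$ and $C\in\B(X^*)$ such that
\begin{align}\label{eq:structure}
\eta(x\otimes f)=Ax\otimes Cf\quad\mbox{and}\quad (Cf)(\eta(T)Ax)=f(Tx)
\end{align}
for all $x\in X$, $f\in X^*$ and $T\in\B(X)$. The operator $A$ is an isomorphic embedding, and $\eta\in\Aut(\B(X))$ if and only if $AX=X$.
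\end{theorem}

We prepare the proof with three lemmas. The first is the standard description of rank one preservers, cf. \cite{JS,LS,OS}. We include the argument because $\eta$ is not assumed surjective.

\begin{lemma}\label{lem:rankone}
One of the following holds for all $x\in X$ and $f\in X^*$.
\begin{itemize}
\item[(1)] $\eta(x\otimes f)=Ax\otimes Cf$ and $(Cf)(Ax)=f(x)$, with injective linear maps $A:X\to X$ and $C:X^*\to X^*$.
\item[(2)] $\eta(x\otimes f)=Cf\otimes Ax$ and $(Ax)(Cf)=f(x)$, with injective linear maps $A:X\to X^*$ and $C:X^*\to X$.
\end{itemize}
\end{lemma}

\begin{proof}
A sum $y\otimes g+y'\otimes g'$ has rank at most one only if $y,y'$ or $g,g'$ are linearly dependent. Hence, for $x\ne0$, the linear space $\eta(x\otimes X^*)$ is contained in some $y\otimes X^*$ or in some $X\otimes g$.

The two types cannot both occur. Otherwise $\eta(x\otimes f)=y\otimes u(f)$ and $\eta(x'\otimes f)=v(f)\otimes g$ with $u,v$ linear and injective. The sum has rank at most one, so each $f$ satisfies $u(f)\in\K g$ or $v(f)\in\K y$. This would cover $X^*$ by two lines.

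Suppose that $\eta(x\otimes f)=y_x\otimes C_xf$ for all $x\ne0$, with $C_x$ linear and injective. Let $x,x'$ be independent. Then so are $y_x,y_{x'}$, as $\eta$ preserves rank two. Considering $(x+x')\otimes f$, we see that $C_{x'}f$ is a multiple of $C_xf$ for every $f$. Comparing $f$, $f'$ and $f+f'$ shows that the factor does not depend on $f$. So all $C_x$ are multiples of one map $C$. Thus $\eta(x\otimes f)=Ax\otimes Cf$, where $A$ is necessarily linear and injective. Taking traces completes (1). The other type leads to (2) in the same way.
\end{proof}

\begin{lemma}\label{lem:bounded}
In either case, $A$ and $C$ are bounded.
\end{lemma}

\begin{proof}
There are a finite rank idempotent $F$ and a constant $M$ such that
\begin{align}\label{eq:hump}
\|Ax\|\,\|Cf\|\le M\|x\|\,\|f\|\quad\mbox{whenever } Fx=0,\ f\circ F=0,\ f(x)\ne0.
\end{align}
For otherwise we could recursively choose pairwise orthogonal rank one idempotents $P_n$ with $\|\eta(P_n)\|>n\|P_n\|$, contradicting Theorem \ref{thm:key}(a).

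Fix one pair $x_0,f_0$ as in \eqref{eq:hump}. For $x\in\Ker F$, apply \eqref{eq:hump} to $x+\varepsilon x_0$ and $f_0$, and let $\varepsilon\to0$. This shows that $A$ is bounded on $\Ker F$, a closed subspace of finite codimension. So $A$ is bounded. The argument for $C$ is the same.
\end{proof}

\begin{lemma}\label{lem:noanti}
Case (2) of Lemma \ref{lem:rankone} does not occur.
\end{lemma}

\begin{proof}
Choose $x_n\in X$ and $f_n\in X^*$ for $n\ge1$ with $f_m(x_n)=\delta_{mn}$, and distinct $r_n>0$ with $\sum r_n(\|x_n\|+\|x_{n+1}\|)\|f_n\|<\infty$. Consider the weighted shift
\[
N=\sum_n r_n\,x_{n+1}\otimes f_n.
\]
We have $f_1\circ N=0$ and $f_{n+1}\circ N=r_nf_n$. Hence $f_n\circ N^n=0$, and every $y\in NX$ satisfies $y=\sum f_{n+1}(y)x_{n+1}$. It follows that
\begin{align}\label{eq:shift}
\bigcap_{k\ge1}N^kX=\{0\}.
\end{align}

Put $P_n=x_n\otimes f_n$ and $P_n'=(x_n+x_{n+1})\otimes f_n$. Each of $(P_n)$, $(P'_{2n})$ and $(P'_{2n-1})$ is a sequence of pairwise orthogonal idempotents, and $N=\sum r_nP_n'-\sum r_nP_n$. Three applications of Theorem \ref{thm:key}(b) give $\eta(N)=\sum r_n\eta(x_{n+1}\otimes f_n)$. In Case (2) this yields $\eta(N)Cf_{n+1}=r_nCf_n$ for all $n$. Then $0\ne Cf_1\in\bigcap_k\eta(N)^kX$. As $\eta(N)$ is similar to $N$, this contradicts \eqref{eq:shift}.
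\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The lemmas give the first equation in \eqref{eq:structure}, and the second one for all $T$ of finite rank. Now let $T$ be arbitrary, let $f(x)=1$, and put $P=x\otimes f$ and $T_0=(I-P)T(I-P)$. Lemma \ref{lem:corner} gives $\eta(P)\eta(T_0)\eta(P)=0$, that is,
\[
(Cf)(\eta(T_0)Ax)=0=f(T_0x).
\]
Since $T-T_0$ has finite rank, the second equation holds for $T$ whenever $f(x)=1$. By linearity in $x$, it holds in general.

From $(Cf)(Ax)=f(x)$ we get $\|x\|\le\|C\|\,\|Ax\|$, so $A$ is an isomorphic embedding. If $A$ is onto, then $Cf=f\circ A^{-1}$, and \eqref{eq:structure} says $\eta(T)=ATA^{-1}$. Conversely, an automorphism permutes the rank one operators, which forces $A$ to be onto.
\end{proof}

\subsection{Step 2: Negligible idempotents}\mbox{}\medskip

Let $P$ be an idempotent and $0\ne x\in PX$. Choose $f=f\circ P$ with $f(x)=1$. Applying \eqref{eq:commute} to $P$ and $x\otimes f$ gives $\eta(P)Ax=Ax$. The same holds for $I-P$, and therefore
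\begin{align}\label{eq:intertwine}
\eta(P)A=AP\quad\mbox{for all idempotents }P.
\end{align}

\begin{definition}
Let $Y=X/AX$. For an idempotent $P$, let $\overline\eta(P)\in\B(Y)$ be the idempotent induced by $\eta(P)$. We call $P$ \emph{negligible} if $\overline\eta(P)=0$, that is, if $\eta(P)X\subseteq AX$.
\end{definition}

By Theorem \ref{thm:structure}, finite rank idempotents are negligible, and $\eta$ is an automorphism if and only if $I$ is negligible.

\begin{lemma}\label{lem:transfer}
Let $P,P'$ be idempotents with $P$ negligible. Then $P'$ is negligible in each of the following cases.
\begin{itemize}
\item[(a)] $P$ and $P'$ have the same range or the same kernel.
\item[(b)] $P$ and $P'$ are orthogonal and have isomorphic ranges.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the operator $2P'-P$ is idempotent. So both $\overline\eta(P')$ and $2\overline\eta(P')$ are idempotent, and $\overline\eta(P')=0$.

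In (b), there are $V=P'VP$ and $W=PWP'$ with $WV=P$ and $VW=P'$. Then $P+W$ and $P'+V$ are idempotents with ranges $PX$ and $P'X$, respectively. They have the same kernel, since $P'+V=V(P+W)$ and $P+W=W(P'+V)$. Now apply (a) three times.
\end{proof}

\subsection{Step 3: Countably separated spaces}\mbox{}\medskip

Theorem \ref{thm:main1}(a) is now within reach.

\begin{theorem}\label{thm:separated}
If a countable subset of $X^*$ separates the points of $X$, then $\eta\in\Aut(\B(X))$.
\end{theorem}

\begin{proof}
Let $y\in X$. We must show $y\in AX$. The subspace
\[
H=\{f\in X^*:(Cf)(y)=0\}
\]
has codimension at most one. Suppose that $H$ annihilates some $x\ne0$. Then the functionals $f\mapsto f(x)$ and $f\mapsto(Cf)(y)$ have the same kernel, and after rescaling $x$ they are equal. Replacing $y$ by $y-Ax$ then turns $H$ into $X^*$. So we may assume that $H$ separates the points of $X$.

Let $G$ be the span of a countable separating subset of $X^*$. Then $G\cap H$ has codimension at most one in $G$, so its annihilator in $X$ has dimension at most one. Adding one element of $H$ if necessary, we obtain a separating subspace of $H$ with a countable basis $g_1,g_2,\dots$. This basis is infinite because $X$ is infinite-dimensional. Recursively put
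\[
f_n=g_n-\sum_{k<n}g_n(x_k)f_k,
\]
and choose $x_n$ with $f_k(x_n)=\delta_{kn}$ for $k\le n$. Then $f_m(x_n)=\delta_{mn}$ for all $m,n$, and the $f_n\in H$ separate points.

The idempotents $P_n=x_n\otimes f_n$ are pairwise orthogonal, and $\bigcap_n\Ker P_n=\{0\}$. By Theorem \ref{thm:key}(a), also $\bigcap_n\Ker\eta(P_n)=\{0\}$. But $\eta(P_n)y=(Cf_n)(y)Ax_n=0$ for all $n$. Hence $y=0\in AX$.
\end{proof}

\subsection{Step 4: Classical spaces of arbitrary density}\mbox{}\medskip

Fix $1\le p<\infty$ and one of the three families
\[
Z(\Gamma)=c_0(\Gamma),\qquad Z(\Gamma)=\ell_p(\Gamma),\qquad Z(\Gamma)=L_p(\{0,1\}^\Gamma),
\]
where $\{0,1\}^\Gamma$ carries the usual product probability. Up to isomorphism, $Z(\Gamma)$ depends only on $|\Gamma|$. For finite $\Gamma$ it is finite-dimensional. For infinite $\Gamma$ it has density $|\Gamma|$ and is isomorphic to its square.

For $\Delta\subseteq\Gamma$, let $K_\Delta\in\B(Z(\Gamma))$ be the coordinate projection or, in the third family, the conditional expectation onto the coordinates in $\Delta$. Its range is isomorphic to $Z(\Delta)$, and $K_\Delta K_{\Delta'}=K_{\Delta\cap\Delta'}$.

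The next proof adapts the classical use of almost disjoint sets to show that the Calkin algebra has no nonzero representation on a separable Hilbert space.

\begin{proposition}\label{prop:classical}
Every idempotent $P\in\B(X)$ whose range is isomorphic to some $Z(\Gamma)$ is negligible.
\end{proposition}

\begin{proof}
Take a counterexample $P$ with $\kappa=|\Gamma|$ minimal. Then $\kappa$ is infinite. Write $P=P'+P''$ with orthogonal idempotents whose ranges are isomorphic to $Z(\Gamma)$. We may assume that $P'$ is not negligible.

There are sets $\Delta_\xi\subseteq\Gamma$ $(\xi<\kappa^+)$ of cardinality $\kappa$ whose pairwise intersections have cardinality less than $\kappa$. Indeed, given functions $h_\alpha:\kappa\to\kappa$ for $\alpha<\kappa$, choose $h(\beta)\notin\{h_\alpha(\beta):\alpha\le\beta\}$. Then $h$ agrees with each $h_\alpha$ at fewer than $\kappa$ points. Repeating this $\kappa^+$ times and taking graphs in $\kappa\times\kappa$ gives the sets.

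Transfer the $K_{\Delta_\xi}$ to $P''X$ along one isomorphism, and compose with $P''$. This gives commuting idempotents $P_\xi=P''P_\xi P''$. None of them is negligible, by Lemma \ref{lem:transfer}(b) and the choice of $P'$. For $\xi\ne\zeta$, the product $P_\xi P_\zeta$ is negligible by the minimality of $\kappa$. By \eqref{eq:commute}, the $\overline\eta(P_\xi)$ are therefore nonzero, pairwise orthogonal idempotents with ranges in $\overline\eta(P)Y$.

For some integer $n$, there are $\kappa^+$ of them with norm at most $n$. Unit vectors taken from their ranges have mutual distances at least $1/n$. However, $\overline\eta(P)Y$ is a continuous image of $\eta(P)X\cong PX$, so it has density at most $\kappa$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Part (a) is Theorem \ref{thm:separated}. For $c_0(\Gamma)$ and $\ell_p(\Gamma)$, and thus for Hilbert spaces, apply Proposition \ref{prop:classical} to $P=I$.

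Let $\nu$ be $\sigma$-finite. By Maharam's theorem \cite{Ma}, $X=L_p(\nu)$ is an $\ell_p$-sum of countably many spaces $L_p(\{0,1\}^{\Gamma_n})$, where atoms correspond to $\Gamma_n=\emptyset$. The projections $P_n$ onto the summands are negligible, and their ranges span a dense subspace. By Theorem \ref{thm:key}(a), so do the spaces $\eta(P_n)X\subseteq AX$. As $AX$ is closed, $AX=X$.
\end{proof}

\subsection{Step 5: Unconditional bases}\mbox{}\medskip

A general unconditional basis has no symmetry to support a counting argument. Instead, as in \cite{CDH}, we turn a failure of surjectivity into a measure. Fix an unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$ of $X$. Let $D_h$ be as in Example \ref{ex:diag}(2), and let $P_\Delta$ be the basis projection for $\Delta\subseteq\Gamma$.

\begin{lemma}\label{lem:measure}
For $y\in X$ and $g\in X^*$, the function $m(\Delta)=g(\eta(P_\Delta)y)$ is a countably additive scalar measure on $\mathcal P(\Gamma)$. Moreover,
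\begin{align}\label{eq:continuum}
m(\Gamma)=\sum_{r\in[0,1]}m(h^{-1}(r))\quad\mbox{for every }h:\Gamma\to[0,1].
\end{align}
\end{lemma}

\begin{proof}
If $(\Delta_n)$ is a countable partition of $\Gamma$, then $\sum P_{\Delta_n}=I$ pointwise on $X$. By Theorem \ref{thm:key}(a),
\begin{align}\label{eq:partition}
\sum_n\eta(P_{\Delta_n})v=v\quad\mbox{for all }v\in X.
\end{align}
Thus $m$ is countably additive, and hence bounded. Since $y$ and $g$ are arbitrary, the uniform boundedness principle gives $\sup_\Delta\|\eta(P_\Delta)\|<\infty$.

We claim that, for $r\in[0,1]$,
\begin{align}\label{eq:eigenspace}
\Ker(\eta(D_h)-r)\subseteq\eta(P_{h^{-1}(r)})X.
\end{align}
Let $D=D_h-r$ and $\eta(D)v=0$. Partition $\Gamma$ into $\Delta_0=h^{-1}(r)$ and the sets $\Delta_n=\{\gamma:2^{-n}<|h(\gamma)-r|\le2^{1-n}\}$, $n\ge1$. Fix $n\ge1$, and put $P=P_{\Delta_n}$ and $Q=\eta(P)$. By Lemma \ref{lem:orth}, $\eta(PD)$ is orthogonal to $I-Q$, and $\eta((I-P)D)$ is orthogonal to $Q$. Hence $\eta(PD)Q=\eta(PD)=Q\eta(D)$, and so
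\[
\eta(PD+I-P)Qv=Q\eta(D)v=0.
\]
As $PD+I-P$ is invertible, $Qv=0$. Now \eqref{eq:partition} gives $v=\eta(P_{\Delta_0})v$, proving \eqref{eq:eigenspace}.

Since $\eta(D_h)$ is similar to $D_h$, the eigenspaces in \eqref{eq:eigenspace} span a dense subspace. Consider the bounded net $\eta(P_{h^{-1}(F)})$, where $F$ runs through the finite subsets of $[0,1]$. It converges pointwise to $I$ on that subspace, and hence on $X$. This gives \eqref{eq:continuum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}(a)]
Suppose that $AX\ne X$. Choose $g\in X^*$ vanishing on $AX$, and $y\in X$ with $g(y)=1$. The measure $m$ of Lemma \ref{lem:measure} satisfies $m(\Gamma)=1$. It vanishes on singletons, since rank one idempotents are negligible.

If the total variation $|m|$ had no atom, repeated halving would produce a map $h$ from $\Gamma$ into the Cantor set whose fibers are all $|m|$-null. This contradicts \eqref{eq:continuum}. So $|m|$ has an atom. Restricting $|m|$ to it and normalizing, we obtain a $\sigma$-additive $\{0,1\}$-valued probability measure on $\mathcal P(\Gamma)$ that vanishes on singletons. Hence $|\Gamma|\ge\mu_0$, cf. \cite[Chapter 10]{Jech}.
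\end{proof}

\section{Non-surjective local automorphisms}\label{sec:negative}

The examples of \cite{CDH} append to an element of a cartesian product one more coordinate, whose value already occurs infinitely often. We will do the same with direct summands of operators. This needs spaces on which every operator has an infinitely repeated summand that depends linearly on the operator. The idea of limiting the operators on a space by means of a coloring of pairs is due to Shelah and Stepr\=ans \cite{SS}, see also \cite{W}.

\subsection{Two spaces with few operators}

\begin{notation}
Let $\kappa$ be an infinite regular cardinal, $\lambda=\kappa^+$, and $c$ a coloring as in Lemma \ref{lem:color}. Let $E\ne\{0\}$ be a separable Banach space with closed subspaces $E_i$ $(i\ge1)$, where $E_1=\{0\}$. For a finitely supported family $x=(x_\alpha)_{\alpha<\lambda}$ in $E$, put
\begin{align*}
\|x\|_u&=\sup\Bigl\{\sum_{\alpha\in F}\dist(x_\alpha,E_i): i\ge1,\ F\subseteq\lambda\mbox{ finite and $i$-homogeneous}\Bigr\},\\
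\|x\|_s&=\max\Bigl\{\|x\|_u,\ \sup_{\delta<\lambda}\Bigl\|\sum_{\alpha<\delta}x_\alpha\Bigr\|\Bigr\}.
\end{align*}
Let $X_u$ and $X_s$ be the respective completions. In this subsection, $X$ stands for either of them. Let $\iota_\alpha:E\to X$ and $\pi_\alpha:X\to E$ be the coordinate maps. For $T\in\B(X)$, put $T_{\beta\alpha}=\pi_\beta T\iota_\alpha\in\B(E)$.
\end{notation}

Singletons are $1$-homogeneous, so the $\iota_\alpha$ are isometries and the $\pi_\alpha$ are contractions. In particular, $X$ has density $\lambda$. By approximation, $(\|\pi_\alpha x\|)_\alpha\in c_0(\lambda)$ for all $x\in X$, and
\[
\sum_{\alpha\in F}\dist(\pi_\alpha x,E_i)\le\|x\|\quad\mbox{for finite $i$-homogeneous $F$, $i\ge1$}.
\]

The $\pi_\alpha$ separate the points of $X$. To see this, note that the truncations $\Pi_\delta$ to the coordinates below $\delta\le\lambda$ are contractions. Hence $\delta\mapsto\Pi_\delta x$ is continuous at limit ordinals for all $x\in X$, as it is for finitely supported $x$. If all $\pi_\alpha x$ vanish, transfinite induction gives $x=\Pi_\lambda x=0$.

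The color $0$ does not occur in the norms, and we use it to find copies of $c_0(E)$. Let $\alpha_0<\alpha_0'<\alpha_1<\alpha_1'<\dots$, where each of the sets $\{\alpha_n\}$ and $\{\alpha_n'\}$ is $0$-homogeneous. Then, for $v_n\in E$,
\begin{align}\label{eq:c0}
\Bigl\|\sum_{n<N}(\iota_{\alpha_n'}-\iota_{\alpha_n})v_n\Bigr\|\le2\max_{n<N}\|v_n\|.
\end{align}
Indeed, an $i$-homogeneous set with $i\ge1$ meets each of the two sets at most once, and every initial sum of coordinates is $0$ or some $-v_n$.

\begin{lemma}\label{lem:rows}
For every bounded operator $L:X\to E$, the map $\alpha\mapsto L\iota_\alpha$ is constant on a final segment of $\lambda$.
\end{lemma}

\begin{proof}
Otherwise we can choose $\alpha_\xi<\alpha_\xi'$ for $\xi<\lambda$, each pair above all earlier ones, with $L\iota_{\alpha_\xi}\ne L\iota_{\alpha_\xi'}$. As $E$ is separable, there are unit vectors $v\in E$, $g\in E^*$ and some $\varepsilon>0$ with $|g(L(\iota_{\alpha_\xi'}-\iota_{\alpha_\xi})v)|>\varepsilon$ for $\lambda$ many $\xi$. Among these, Lemma \ref{lem:color} selects a sequence to which \eqref{eq:c0} applies. Taking for $v_n$ suitable unimodular multiples of $v$, we get $N\varepsilon\le2\|L\|$ for all $N$, which is absurd.
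\end{proof}

\begin{lemma}\label{lem:offdiag}
For every $T\in\B(X)$ there is $\delta<\lambda$ such that, for all $\alpha,\alpha'\ge\delta$,
\begin{align}\label{eq:tail}
\pi_\alpha T=T_{\alpha\alpha}\pi_\alpha\quad\mbox{and}\quad
T(\iota_{\alpha'}-\iota_\alpha)=\iota_{\alpha'}T_{\alpha'\alpha'}-\iota_\alpha T_{\alpha\alpha}.
\end{align}
\end{lemma}

\begin{proof}
As $E$ is separable, each set $\Sigma_\alpha=\{\beta:T_{\beta\alpha}\ne0\}$ is countable. We claim that there is $\delta_0<\lambda$ with
\begin{align}\label{eq:offdiag}
T_{\beta\alpha}=0\quad\mbox{for all distinct }\alpha,\beta\ge\delta_0.
\end{align}
Assume not. For $\xi<\lambda$, recursively choose $\alpha_\xi\ne\beta_\xi$ with $T_{\beta_\xi\alpha_\xi}\ne0$, both above $\Sigma_{\alpha_\zeta}\cup\{\alpha_\zeta\}$ for all $\zeta<\xi$. There are a unit vector $v$ and some $\varepsilon>0$ with $\|T_{\beta_\xi\alpha_\xi}v\|>\varepsilon$ for $\lambda$ many $\xi$. Among these, Lemma \ref{lem:color} selects an increasing sequence of pairs, which we rename $(\alpha_n,\beta_n)$, with $\{\alpha_n\}$ $0$-homogeneous and $\{\beta_n\}$ $1$-homogeneous.

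Put $u_n=(\iota_{\alpha_{2n+1}}-\iota_{\alpha_{2n}})v$. Since $\beta_{2n+1}\notin\Sigma_{\alpha_{2n}}$, we have $\|\pi_{\beta_{2n+1}}Tu_n\|>\varepsilon$. For all signs $t_m=\pm1$, \eqref{eq:c0} gives
\[
2\|T\|\ge\Bigl\|T\sum_{m<N}t_mu_m\Bigr\|\ge\sum_{n<N}\Bigl\|\sum_{m<N}t_nt_m\,\pi_{\beta_{2n+1}}Tu_m\Bigr\|.
\]
Averaging over the signs yields $2\|T\|\ge N\varepsilon$ for all $N$. This contradiction proves \eqref{eq:offdiag}.

Choose $\delta_1\ge\delta_0$ above all $\Sigma_\alpha$ with $\alpha<\delta_0$. For $\beta\ge\delta_1$ we have $T_{\beta\alpha}=0$ for every $\alpha\ne\beta$, and thus $\pi_\beta T=T_{\beta\beta}\pi_\beta$. By Lemma \ref{lem:rows} and the regularity of $\lambda$, there is $\delta\ge\delta_1$ such that $T_{\beta\alpha}=T_{\beta\alpha'}$ for all $\beta<\delta_1$ and $\alpha,\alpha'\ge\delta$. The second equation in \eqref{eq:tail} now follows by comparing coordinates.
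\end{proof}

\begin{proposition}\label{prop:absorb}
Let $T\in\B(X)$ and $a\in\B(E)$ satisfy $T_{\alpha\alpha}=a$ for unboundedly many $\alpha<\lambda$. Then $T\oplus a\in\B(X\oplus E)$ is similar to $T$.
\end{proposition}

\begin{proof}
Among these $\alpha$, and above the $\delta$ of Lemma \ref{lem:offdiag}, choose a $0$-homogeneous sequence $\alpha_0<\alpha_0'<\alpha_1<\alpha_1'<\dots$. Define $J:c_0(E)\to X$ and $L:X\to c_0(E)$ by
\[
J(v_n)_n=\sum_n(\iota_{\alpha_n'}-\iota_{\alpha_n})v_n,\qquad Lx=(\pi_{\alpha_n'}x)_n.
\]
Both are bounded, cf. \eqref{eq:c0}, and $LJ=I$. Let $a^{(\omega)}$ be the coordinatewise action of $a$ on $c_0(E)$. By \eqref{eq:tail}, we have $TJ=Ja^{(\omega)}$ and $LT=a^{(\omega)}L$. So the idempotent $JL$ commutes with $T$, and $T$ is similar to $T'\oplus a^{(\omega)}$, where $T'$ is the restriction of $T$ to $\Ker L$. Finally, $a^{(\omega)}\oplus a$ is similar to $a^{(\omega)}$.
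\end{proof}

The case $T=I$ provides an isomorphism $V:X\oplus E\to X$, which we fix. For a linear map $\psi:\B(X)\to\B(E)$, define the linear map
\[
\eta_\psi:\B(X)\to\B(X),\qquad\eta_\psi(T)=V(T\oplus\psi(T))V^{-1}.
\]
All its values commute with the nontrivial idempotent $V(I\oplus0)V^{-1}$, so it is never surjective. We record the consequence.

\begin{corollary}\label{cor:eta}
Suppose that, for every $T$, the operator $\psi(T)$ is similar to one that equals $T_{\alpha\alpha}$ for unboundedly many $\alpha$. Then $\eta_\psi$ is a non-surjective local automorphism of $\B(X)$.
\end{corollary}

\subsection{The ultrafilter construction}

\begin{theorem}\label{thm:ultra}
Let $\kappa$ be regular, and suppose that $\lambda=\kappa^+$ carries a countably complete ultrafilter $\mathcal U$ all of whose members are unbounded. Then there is a Banach space $X$ with an unconditional basis of cardinality $\lambda$ such that $\B(X)$ has a non-surjective local automorphism.
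\end{theorem}

\begin{proof}
Take $E=\K$, all $E_i=\{0\}$, and $X=X_u$. The norm is monotone in the moduli of the coordinates, so the vectors $\iota_\alpha1$ form an unconditional basis. Define the linear functional $\psi(T)=\lim_{\mathcal U}T_{\alpha\alpha}$. By countable completeness,
\[
\{\alpha:T_{\alpha\alpha}=\psi(T)\}=\bigcap_{n\ge1}\{\alpha:|T_{\alpha\alpha}-\psi(T)|<1/n\}\in\mathcal U.
\]
This set is unbounded, and Corollary \ref{cor:eta} applies.
\end{proof}

If $\kappa$ is strongly compact, then the $\kappa$-complete filter generated by the final segments of $\kappa^+$ extends to a $\kappa$-complete ultrafilter. Hence Theorem \ref{thm:ultra} implies Theorem \ref{thm:main3}(b).

\subsection{The construction in ZFC}

On $X_s$, no ultrafilter is needed to choose a diagonal value.

\begin{lemma}\label{lem:constant}
For $T\in\B(X_s)$, the map $\alpha\mapsto T_{\alpha\alpha}$ is constant on a final segment of $\lambda$. Its final value $a$ satisfies $aE_i\subseteq E_i$ for all $i\ge1$.
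\end{lemma}

\begin{proof}
Summation of the coordinates extends to a contraction $L:X_s\to E$. By \eqref{eq:tail}, we have $LT(\iota_{\alpha'}-\iota_\alpha)=T_{\alpha'\alpha'}-T_{\alpha\alpha}$ for large $\alpha,\alpha'$. The first claim follows from Lemma \ref{lem:rows}, applied to $LT$.

Let $v\in E_i$. Choose an $i$-homogeneous sequence $\alpha_0<\alpha_0'<\alpha_1<\dots$ in a final segment where \eqref{eq:tail} holds and $T_{\alpha\alpha}=a$. Put $x=\sum_{n<N}(\iota_{\alpha_n'}-\iota_{\alpha_n})v$. The $i$-homogeneous sets contribute nothing to $\|x\|_u$, and a $j$-homogeneous set with $j\ne i$ meets the support of $x$ at most once. Hence $\|x\|_s\le\|v\|$. On the other hand, $Tx=\sum_{n<N}(\iota_{\alpha_n'}-\iota_{\alpha_n})av$ has norm at least $2N\dist(av,E_i)$. As $N$ is arbitrary, $av\in E_i$.
\end{proof}

We can now transplant local automorphisms of other algebras into $\B(X)$. The encoding of an algebra by a family of subspaces is a well-known device from module theory, cf. \cite{Br}.

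\begin{theorem}\label{thm:realize}
Let $\mathcal A\ne\{0\}$ be a separable unital Banach algebra, and let $\theta:\mathcal A\to\mathcal A$ be a linear map that agrees at each element with a bounded automorphism. Then there are a Banach space $X$ of density $\aleph_1$ and a non-surjective $\eta\in\LAut(\B(X))$ with the following properties.
\begin{itemize}
\item[(a)] If $\eta$ is continuous, then so is $\theta$.
\item[(b)] If $\eta$ preserves squares, then so does $\theta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\kappa=\aleph_0$ and $E=\mathcal A\oplus\mathcal A$. Let the $E_i$ list the subspaces $\{0\}$, $\mathcal A\oplus0$, $0\oplus\mathcal A$, and the graphs $\{(x,xr):x\in\mathcal A\}$, where $r$ runs through a countable dense subset of $\mathcal A$ containing $1$. Put $X=X_s$.

A bounded operator leaving all $E_i$ invariant has the form $a\oplus a$ with $a(xr)=a(x)r$ for all $x,r\in\mathcal A$. So these operators are exactly the maps
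\[
\rho(b):(x,y)\mapsto(bx,by),\qquad b\in\mathcal A.
\]
By Lemma \ref{lem:constant}, there is a linear map $\chi:\B(X)\to\mathcal A$ with $T_{\alpha\alpha}=\rho(\chi(T))$ for all large $\alpha$. Put $\psi=\rho\circ\theta\circ\chi$. If $\theta(b)=\varphi(b)$ with $\varphi$ a bounded automorphism, then
\[
\rho(\theta(b))=(\varphi\oplus\varphi)\rho(b)(\varphi\oplus\varphi)^{-1}.
\]
By Corollary \ref{cor:eta}, $\eta=\eta_\psi$ is a non-surjective local automorphism.

Let $\widehat b$ act on $X$ by $\rho(b)$ in every coordinate. Since $\rho(b)$ leaves each $E_i$ invariant, we have $\|\widehat b\|\le\|\rho(b)\|$. Thus $b\mapsto\widehat b$ is a bounded algebra homomorphism, and
\[
V^{-1}\eta(\widehat b)V=\widehat b\oplus\rho(\theta(b)).
\]
As $\rho$ is an isomorphic embedding of Banach algebras, (a) and (b) follow.
\end{proof}

It remains to supply a suitable pair $\mathcal A,\theta$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
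Fix a unit vector $w\in\ell_2$. Let $\mathcal A=\K1\oplus\K t\oplus\ell_2$ with the sum norm, where $t^2=w$ and $tv=vt=vv'=0$ for $v,v'\in\ell_2$. This is a separable unital Banach algebra. Let $\gamma\ne0$ be a scalar, $u\in\ell_2$, and $H\in\B(\ell_2)$ invertible with $Hw=\gamma^2w$. Then
\begin{align}\label{eq:auto}
1\mapsto1,\qquad t\mapsto\gamma t+u,\qquad v\mapsto Hv\quad(v\in\ell_2)
\end{align}
defines a bounded automorphism of $\mathcal A$.

Choose a discontinuous linear functional $g$ on $\ell_2$ with $g(w)=0$. Then $Gv=4v+g(v)w$ is a discontinuous linear bijection of $\ell_2$ with $Gw=4w$. For scalars $p,q$ and $v\in\ell_2$, put
\[
\theta(p1+qt+v)=p1+qt+Gv.
\]
At $p1+qt+v$, the map $\theta$ agrees with \eqref{eq:auto} for the following choices.
\begin{itemize}
\item If $q\ne0$, take $\gamma=1$, $H=I$ and $u=(Gv-v)/q$.
\item If $q=0$ and $v\in\K w$, take $\gamma=2$, $H=4I$ and $u=0$.
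\item If $q=0$ and $v\notin\K w$, then also $Gv\notin\K w$. Take $\gamma=1$, $u=0$, and any invertible $H$ with $Hw=w$ and $Hv=Gv$.
\end{itemize}
Moreover, $\theta$ is discontinuous, and $\theta(t^2)=4w\ne w=\theta(t)^2$. Theorem \ref{thm:realize} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} S. Brenner, \emph{Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra {\bf 6} (1967), 100--114.

\bibitem{BS1} M. Bre\v sar and P. \v Semrl, \emph{Mappings which preserve idempotents, local automorphisms, and local derivations}, Canad. J. Math. {\bf 45} (1993), 483--496.

\bibitem{BS2} M. Bre\v sar and P. \v Semrl, \emph{On local automorphisms and mappings that preserve idempotents}, Studia Math. {\bf 113} (1995), 101--108.

\bibitem{CDH} J. Courtemanche, M. Dugas and D. Herden, \emph{Local automorphisms of finitary incidence algebras}, Linear Algebra Appl. {\bf 541} (2018), 221--257.

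\bibitem{E} M. Eidelheit, \emph{On isomorphisms of rings of linear operators}, Studia Math. {\bf 9} (1940), 97--105.

\bibitem{F} A. Fo\v sner, \emph{A note on local automorphisms}, Czechoslovak Math. J. {\bf 56} (2006), 981--986.

\bibitem{JS} A. A. Jafarian and A. R. Sourour, \emph{Spectrum-preserving linear maps}, J. Funct. Anal. {\bf 66} (1986), 255--261.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{L} D. R. Larson, \emph{Reflexivity, algebraic reflexivity and linear interpolation}, Amer. J. Math. {\bf 110} (1988), 283--299.

\bibitem{LS} D. R. Larson and A. R. Sourour, \emph{Local derivations and local automorphisms of $B(X)$}, Proc. Sympos. Pure Math. {\bf 51}, Part 2 (1990), 187--194.

\bibitem{Ma} D. Maharam, \emph{On homogeneous measure algebras}, Proc. Nat. Acad. Sci. U.S.A. {\bf 28} (1942), 108--111.

\bibitem{Mol} L. Moln\'ar, \emph{Local automorphisms of operator algebras on Banach spaces}, Proc. Amer. Math. Soc. {\bf 131} (2003), 1867--1874.

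\bibitem{Moo} J. T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. {\bf 19} (2006), 717--736. Numbering as in arXiv:math/0501524.

\bibitem{OS} M. Omladi\v c and P. \v Semrl, \emph{Additive mappings preserving operators of rank one}, Linear Algebra Appl. {\bf 182} (1993), 239--256.

\bibitem{R} A. Rinot, \emph{Complicated colorings}, Math. Res. Lett. {\bf 21} (2014), 1367--1388.

\bibitem{S} P. \v Semrl, \emph{Local automorphisms and derivations on $B(H)$}, Proc. Amer. Math. Soc. {\bf 125} (1997), 2677--2680.

\bibitem{SS} S. Shelah and J. Stepr\=ans, \emph{A Banach space on which there are few operators}, Proc. Amer. Math. Soc. {\bf 104} (1988), 101--105.

\bibitem{TX} Y. Tian and J. Xu, \emph{Local and 2-local rigidity on $C^*$-algebras}, preprint (2026), arXiv:2612.09527.

\bibitem{W} H. M. Wark, \emph{A non-separable reflexive Banach space on which there are few operators}, J. London Math. Soc. (2) {\bf 64} (2001), 675--689.

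\end{thebibliography}

\end{document}
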